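\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[english]{babel}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\setlist[enumerate]{leftmargin=*, label=(\roman*)}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\D{\mathcal{D}}
\def\L{\mathcal{L}}
\renewcommand{\d}{{\rm d}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\sym}{sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title[An energy approach to viscous Hamilton-Jacobi equations]
{An energy approach to viscous Hamilton-Jacobi equations in exponential Orlicz hearts}
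\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Blessing and Kupper that the viscous Hamilton-Jacobi
equation with a convex Hamiltonian of at most quadratic growth generates a strongly continuous
convex semigroup on an exponential Orlicz heart. For Lipschitz initial data, the solution comes
from one contraction in $L^2$. A single energy inequality yields the comparison principle, the
gradient bound and the Orlicz estimate, and the semigroup extends by convexity. The generator,
the symmetric Lipschitz set and the a priori estimates are then read off from Duhamel's formula.
The original coercivity assumption is not needed. We also determine which elements of the
symmetric Lipschitz set belong to the domain of the generator.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the viscous Hamilton-Jacobi equation
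\begin{equation} \label{eq:CP}
 \begin{cases}
  \partial_t u=\frac12\Delta u+H(\nabla u) & \mbox{in } (0,\infty)\times\R^d, \\
  u(0,\cdot)=f & \mbox{in } \R^d,
 \end{cases}
\end{equation}
for a convex Hamiltonian with $|H(x)|\leq K(|x|+|x|^2)$. Blessing and Kupper proved
in~\cite[Theorem~4.5]{BK22} that this equation generates a strongly continuous, convex, locally
uniformly Lipschitz continuous semigroup $(S(t))_{t\geq 0}$ on an exponential Orlicz heart
$M^\Phi$, whose orbits are continuously differentiable if they start in the domain $D(A)$ of the
generator. If the initial value also lies in the symmetric Lipschitz set $\L^S_{\sym}$, the orbit
solves equation~\eqref{eq:CP}, and $\partial_t u$, $\Delta u$ and $\nabla u$ are uniformly bounded,
see~\cite[Theorem~4.8]{BK22}. Our aim is a simpler proof of these two results, which appear below
as Theorem~\ref{thm:main} and Theorem~\ref{thm:reg}.

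The original proof, which is the only one known to us, starts from a semigroup on the continuous
functions vanishing at infinity. The existence of that semigroup, its generator and its symmetric
Lipschitz set are imported from~\cite{BK23}, where they are obtained by Chernoff approximation
and compactness. The passage to $M^\Phi$ rests on an abstract extension theorem for semigroups
which are dominated by a second family of nonlinear operators. It involves a comparison of
Arrow-Pratt coefficients, a scale of equivalent norms and Gaussian tail estimates. We bypass all
of these tools, including the abstract extension theorem.

Our construction has two steps. First, we solve equation~\eqref{eq:CP} for square integrable
Lipschitz functions $f$. Since the gradient of the solution cannot grow, $H$ may be truncated,
and Banach's fixed point theorem gives a global solution at once. All nonlinear estimates in this
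step come from one inequality for $\int\Psi(w(t))\,\d x$, see Lemma~\ref{lem:energy}. The choice
$\Psi(x)=((x-m)^+)^3$ gives the maximum principle, and hence uniqueness, convexity and the
gradient bound. The choice $\Psi=\Phi$ gives
\begin{equation} \label{eq:modular}
 \int_{\R^d}\Phi(S(t)f)\,\d x\leq e^{2K^2t}\int_{\R^d}\Phi(f)\,\d x.
\end{equation}
Second, convexity turns this bound into a local Lipschitz estimate, which extends the semigroup
to $M^\Phi$.

To identify the generator, we use that a uniformly bounded sequence converges in $M^\Phi$ as soon
as it converges in $L^2$. Thus, no tail estimates are required. Moreover, for Lipschitz data,
$S(t)f$ differs from the heat flow by $O(t)$ in the supremum norm, which reduces the study of
$\L^S_{\sym}$ to the linear case. The argument gives slightly more than~\cite{BK22}. We do not
assume that the convex conjugate of $H$ is bounded near the origin, and we determine
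$D(A)\cap\L^S_{\sym}$, which was left open there. We also show that the semigroup is unique, so
that it coincides with the one in~\cite{BK22}.

The individual techniques are known, and our contribution is to combine them into a direct proof.
Testing with truncations is Stampacchia's method. Exponential test functions for quadratic
gradient terms go back to Boccardo, Murat and Puel, see~\cite{BMP89}, and were used for
exponentially integrable data in~\cite{FPR01,DGLS06}. For global solutions of viscous
Hamilton-Jacobi equations by means of gradient bounds, we refer to~\cite{AB98,GGK03}. The
convexity arguments in Section~\ref{sec:theory} are due to Denk, Kupper and Nendel~\cite{DKN21}.
Their results are stated for bounded operators, so we include a condensed version of their proofs
which covers the present setting. The Young function $\Phi$ and the idea of bounding $S(t)$ from
below by a heat semigroup with drift are taken from~\cite{BK22,BK23}. On spaces of continuous
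functions, uniqueness of convex monotone semigroups in terms of test functions is studied
in~\cite{BDKN25}.

Section~\ref{sec:prelim} fixes the setting and contains the energy inequality. In
Section~\ref{sec:theory}, we treat convex semigroups on $M^\Phi$, and in Section~\ref{sec:VHJ}, we
prove the main results.

\section{Preliminaries on Orlicz hearts and the heat equation}
\label{sec:prelim}

All function spaces are taken over $\R^d$, and inequalities between functions hold almost
everywhere. We write $\R_+:=[0,\infty)$ and $\|\cdot\|_p$ for the $L^p$-norm, where vectors are
measured by their Euclidean length. Spatial derivatives are distributional.

\subsection{The exponential Orlicz heart}

Fix $K\geq 0$, let $b:=8K+1$ and define
\[ \Phi(x):=(b|x|-1)e^{b|x|}+1 \quad\mbox{for all } x\in\R. \]
Then, $\Phi(0)=0$, $\Phi'(x)=b^2xe^{b|x|}$ and $\Phi''(x)=b^2(1+b|x|)e^{b|x|}$. It holds
\begin{equation} \label{eq:Phi}
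 4K|\Phi'|\leq\Phi'' \quad\mbox{and}\quad (\Phi')^2\leq 2\Phi\Phi''.
\end{equation}
The second inequality follows from $\Phi'(x)^2=2\int_0^x\Phi'\Phi''\,\d y$, since $\Phi$ is even
and $\Phi''$ increases on $\R_+$. Let $\rho(f):=\int_{\R^d}\Phi(f)\,\d x$. The Orlicz heart
$M^\Phi$ is the space of all measurable $f\colon\R^d\to\R$ with $\rho(cf)<\infty$ for all $c>0$.
It is a Banach lattice under the Luxemburg norm
$\|f\|_\Phi:=\inf\{m>0\colon\rho(f/m)\leq 1\}$, see~\cite[Chapter~3]{Rao}. We denote its open
balls by $B(f,r)$. Since $\rho$ is convex with $\rho(0)=0$, we have
$\|f\|_\Phi\leq\max\{1,\rho(f)\}$, and $\rho(f)\leq 1$ on $B(0,1)$. Moreover,
$\|f_n\|_\Phi\to 0$ whenever $\rho(cf_n)\to 0$ for all $c>0$.

\begin{lemma} \label{lem:heart}
 The space $M^\Phi$ has the following properties:
 \begin{enumerate}
  \item $L^2\cap L^\infty\subset M^\Phi\subset L^2$, and the second inclusion is continuous.
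  \item If $f_n\to f$ in $L^2$ and $\sup_n\|f_n\|_\infty<\infty$, then $f_n\to f$ in $M^\Phi$.
  \item If $f_n\to f$ almost everywhere and $|f_n|\leq g\in M^\Phi$, then $f_n\to f$ in $M^\Phi$.
  \item $C_c^\infty$ is dense in $M^\Phi$.
 \end{enumerate}
\end{lemma}
\begin{proof}
 Parts (i) and (ii) follow from $b^2x^2\leq 2\Phi(x)\leq\Phi''(r)x^2$ for $|x|\leq r$, and
 part~(iii) from dominated convergence for $\rho(c(f_n-f))$. By (iii), bounded functions with
 compact support are dense, and by (ii), their mollifications converge in $M^\Phi$.
\end{proof}

\subsection{The energy inequality}

Let $(P(t))_{t\geq 0}$ be the heat semigroup with generator $\frac12\Delta$. For $f\in L^\infty$,
we recall that
\begin{gather}
 \|\nabla P(t)f\|_\infty\leq t^{-1/2}\|f\|_\infty \quad\mbox{for all } t>0, \label{eq:smooth} \\
 \tfrac12\|\Delta f\|_\infty=\sup_{t>0}\frac{\|P(t)f-f\|_\infty}{t}
 =\lim_{t\downarrow 0}\frac{\|P(t)f-f\|_\infty}{t}, \label{eq:favard}
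\end{gather}
where $\|\Delta f\|_\infty:=\infty$ if $\Delta f\notin L^\infty$. The first formula is obtained by
differentiating the Gaussian kernel. The second one holds because the difference quotient equals
$\frac{1}{2t}\int_0^tP(s)\Delta f\,\d s$ and converges to $\frac12\Delta f$ as a distribution.

We say that $w\colon\R_+\to L^2$ has the \emph{source} $F$ if $F\in L^2_{\loc}(\R_+;L^2)$ and
\begin{equation} \label{eq:duhamel}
 w(t)=P(t)w(0)+\int_0^tP(t-s)F(s)\,\d s \quad\mbox{for all } t\geq 0.
\end{equation}
This is the mild form of $\partial_t w=\frac12\Delta w+F$, and it implies $w\in C(\R_+;L^2)$.
Plancherel's theorem, the identity $\int_0^\infty|\xi|^2e^{-s|\xi|^2}\,\d s=1$ and the
Cauchy-Schwarz inequality in $s$ yield
\begin{equation} \label{eq:plancherel}
 \begin{aligned}
  \int_0^\infty\|\nabla P(t)w(0)\|_2^2\,\d t &=\|w(0)\|_2^2, \\
  \|\nabla w(t)-\nabla P(t)w(0)\|_2^2 &\leq\int_0^t\|F(s)\|_2^2\,\d s.
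 \end{aligned}
\end{equation}
In particular, $\nabla w\in L^2_{\loc}(\R_+;L^2)$ and $\nabla w(t)\in L^2$ for all $t>0$. We call
$w$ \emph{admissible} if it is bounded on $[0,T]\times\R^d$ for every $T>0$.

\begin{lemma} \label{lem:energy}
 Let $w$ be admissible with source $F$. Let $\Psi\in C^2(\R)$ be convex with
 $\Psi(0)=\Psi'(0)=0$ and $(\Psi')^2\leq 2\Psi\Psi''$. Suppose that, for some $\kappa\geq 0$,
 \[ \Psi'(w)F\leq\kappa|\Psi'(w)|\,|\nabla w|+\tfrac14\Psi''(w)|\nabla w|^2. \]
 Then, $\int_{\R^d}\Psi(w(t))\,\d x\leq e^{2\kappa^2t}\int_{\R^d}\Psi(w(0))\,\d x$ for all $t\geq 0$.
\end{lemma}
\begin{proof}
 First, we verify the usual identity
 \[ \int_{\R^d}\Psi(w(t))-\Psi(w(0))\,\d x
 	=\int_0^t\int_{\R^d}\Psi'(w)F-\tfrac12\Psi''(w)|\nabla w|^2\,\d x\,\d s. \]
 The function $w_\epsilon:=P(\epsilon)w$ belongs to $W^{1,2}(0,t;L^2)\cap C([0,t];W^{2,2})$ and
 solves $\partial_s w_\epsilon=\frac12\Delta w_\epsilon+P(\epsilon)F$. The chain rule and
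 integration by parts give the identity for $w_\epsilon$ and $P(\epsilon)F$. As
 $\epsilon\downarrow 0$, we have $w_\epsilon(s)\to w(s)$ in $L^2$ for every $s$, and
 $(w_\epsilon,\nabla w_\epsilon,P(\epsilon)F)\to(w,\nabla w,F)$ in $L^2((0,t)\times\R^d)$. All
 $w_\epsilon$ take values in a fixed compact interval, on which $\Psi''$ is bounded and
 continuous. Hence, the identity passes to the limit.

 Second, by assumption, the integrand on the right-hand side is at most
 \[ \kappa\sqrt{2\Psi(w)}\sqrt{\Psi''(w)}\,|\nabla w|-\tfrac14\Psi''(w)|\nabla w|^2
 	\leq 2\kappa^2\Psi(w). \]
 The claim follows from Gronwall's lemma.
\end{proof}

\begin{corollary} \label{cor:energy}
 Let $w$ be admissible with source $F$.
 \begin{enumerate}
  \item If $F\leq\kappa|\nabla w|$ and $w(0)\leq m$ for constants $\kappa,m\geq 0$, then
   $w(t)\leq m$ for all $t\geq 0$.
  \item If $|F|\leq K(|\nabla w|+|\nabla w|^2)$, then $\rho(w(t))\leq e^{2K^2t}\rho(w(0))$ for all
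   $t\geq 0$.
 \end{enumerate}
\end{corollary}
\begin{proof}
 For (i), choose $\Psi(x):=((x-m)^+)^3$. For (ii), choose $\Psi:=\Phi$ and $\kappa:=K$, and use
 the inequalities~\eqref{eq:Phi}.
\end{proof}

\section{Convex semigroups on Orlicz hearts}
\label{sec:theory}

A \emph{semigroup} on a linear subspace $X\subset M^\Phi$ is a family of possibly nonlinear maps
$S(t)\colon X\to X$ with $S(0)=\id_X$ and $S(s+t)=S(s)S(t)$ for $s,t\geq 0$. It is \emph{convex}
if every $S(t)$ is convex for the pointwise order, and \emph{strongly continuous} if every orbit
$t\mapsto S(t)f$ is continuous in $M^\Phi$. A semigroup on $M^\Phi$ is \emph{locally uniformly
Lipschitz continuous} if, for every $f\in M^\Phi$ and $T>0$, the maps $S(t)$ with $t\leq T$ have a
common Lipschitz constant on some ball around $f$. In this case, strong continuity is equivalent
to continuity of all orbits at $t=0$. The generator is
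$Af:=\lim_{t\downarrow 0}(S(t)f-f)/t$, and $D(A)$ is the set where this limit exists in $M^\Phi$.

\subsection{Extension by convexity}

\begin{lemma} \label{lem:ext}
 Let $(S(t))_{t\geq 0}$ be a strongly continuous convex semigroup on a dense subspace
 $X\subset M^\Phi$ which satisfies inequality~\eqref{eq:modular}. Then, it extends to a strongly
 continuous convex semigroup on $M^\Phi$ such that
 \begin{equation} \label{eq:lip}
  \|S(t)g_1-S(t)g_2\|_\Phi\leq 12e^{2K^2t}\big(1+\rho(2f)\big)\|g_1-g_2\|_\Phi
 \end{equation}
 for all $t\geq 0$, $f\in M^\Phi$ and $g_1,g_2\in B(f,1/6)$.
\end{lemma}
\begin{proof}
 Let $c:=e^{2K^2t}(1+\rho(2f))$. Every $g\in X\cap B(f,1/2)$ satisfies
 $\rho(g)\leq\frac12\rho(2f)+\frac12$, and therefore $\|S(t)g\|_\Phi\leq c$. For distinct
 $g_1,g_2\in X\cap B(f,1/6)$, define $\theta:=3\|g_1-g_2\|_\Phi<1$ and
 $g:=g_2+(g_1-g_2)/\theta\in X\cap B(f,1/2)$. Since $g_1=\theta g+(1-\theta)g_2$, convexity implies
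 \[ S(t)g_1-S(t)g_2\leq\theta\big(S(t)g-S(t)g_2\big). \]
 Thus, $\|(S(t)g_1-S(t)g_2)^+\|_\Phi\leq 2c\theta$. Exchanging $g_1$ and $g_2$ and adding both
 bounds gives inequality~\eqref{eq:lip} for $g_1,g_2\in X$. Consequently, for every sequence
 $f_n\to f$ with $f_n\in X$, the limit $S(t)f:=\lim_n S(t)f_n$ exists locally uniformly in $t$ and
 is independent of the sequence. Inequality~\eqref{eq:lip}, convexity, the semigroup law and the
 continuity of the orbits carry over to the limit.
\end{proof}

\subsection{The abstract Cauchy problem}

The next result and the ideas of its proof are from~\cite[Section~3]{DKN21}. By
$u\in C(\R_+;D(A))$, we mean that $u$ and $Au$ are continuous in $M^\Phi$.

\begin{theorem} \label{thm:ACP}
 Let $(S(t))_{t\geq 0}$ be a strongly continuous, convex, locally uniformly Lipschitz continuous
 semigroup on $M^\Phi$.
 \begin{enumerate}
  \item For $f\in D(A)$, the orbit $u:=S(\cdot)f$ belongs to $C^1(\R_+;M^\Phi)\cap C(\R_+;D(A))$
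   and solves $\partial_t u=Au$.
  \item If $v\in C(\R_+;M^\Phi)$ takes values in $D(A)$ and has the right derivative $Av$ at every
   point, then $v=S(\cdot)v(0)$.
  \item The graph of $A$ is closed.
 \end{enumerate}
\end{theorem}
\begin{proof}
 Throughout, $o(h)$ refers to $\|\cdot\|_\Phi$ and $h\downarrow 0$. For $f,g\in M^\Phi$ and
 $h\neq 0$, let
 \[ q_h(t):=\frac{S(t)(f+hg)-S(t)f}{h}. \]
 This quotient is continuous in $t$ and, by convexity, non-decreasing in $h$. By
 Lemma~\ref{lem:heart}(iii), the limits $q_\pm(t):=\lim_{h\downarrow 0}q_{\pm h}(t)$ exist in
 $M^\Phi$. For $h\in(0,1]$, we have $q_{-1}(h)\leq q_h(h)\leq q_1(h)$, and both bounds tend to $g$
 as $h\downarrow 0$. Together with the Lipschitz continuity, this shows
 \begin{equation} \label{eq:first order}
  S(h)\big(f+hg+o(h)\big)=S(h)f+hg+o(h) \quad\mbox{for all } f,g\in M^\Phi.
 \end{equation}

 First, let $f\in D(A)$ and $g:=Af$. Then,
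 \[ S(h)u(t)=u(t+h)=S(t)\big(f+hg+o(h)\big)=u(t)+hq_+(t)+o(h). \]
 Hence, $u(t)\in D(A)$, and the right derivative of $u$ is $Au=q_+$.
 Equation~\eqref{eq:first order} also yields $S(h)(f-hg)=f+o(h)$. For $t>0$, we apply $S(t-h)$ and
 obtain
 \[ u(t-h)=S(t)(f-hg)+o(h)=u(t)-hq_-(t)+o(h). \]
 Applying $S(h)$ and equation~\eqref{eq:first order} once more gives
 $u(t)=S(h)u(t)-hq_-(t)+o(h)$, that is, $Au(t)=q_-(t)$. Since $q_\pm(0)=g$, we conclude
 $\partial_t u=Au=q_+=q_-$ on $\R_+$. Now, $q_{-h}\leq Au\leq q_h$ implies
 \[ \limsup_{s\to t}\|Au(s)-Au(t)\|_\Phi\leq 2\|q_h(t)-q_{-h}(t)\|_\Phi
 	\quad\mbox{for all } h>0, \]
 and the right-hand side vanishes as $h\downarrow 0$. This proves (i).

 Second, let $v$ be as in (ii) and fix $t>0$. The function $y(s):=S(t-s)v(s)$ is continuous on
 $[0,t]$. For $s<t$, it follows from $v(s+h)-S(h)v(s)=o(h)$ that
 \[ y(s+h)-y(s)=S(t-s-h)v(s+h)-S(t-s-h)S(h)v(s)=o(h). \]
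 Thus, $y$ is constant, and $v(t)=S(t)v(0)$.

 Third, let $f_n\in D(A)$ with $f_n\to f$ and $Af_n\to g$. We integrate the inequality
 $q_{-1}\leq\partial_t u\leq q_1$ for the pair $(f_n,Af_n)$ over $[0,t]$ and let $n\to\infty$.
 For the quotients belonging to the pair $(f,g)$, this gives
 \[ \frac1t\int_0^tq_{-1}(s)\,\d s\leq\frac{S(t)f-f}{t}\leq\frac1t\int_0^tq_1(s)\,\d s. \]
 Both bounds tend to $g$ as $t\downarrow 0$, so that $f\in D(A)$ and $Af=g$.
\end{proof}

\section{The viscous Hamilton-Jacobi equation}
\label{sec:VHJ}

The following condition is our only requirement on the Hamiltonian.

\begin{assumption}
 The function $H\colon\R^d\to\R$ is convex and satisfies $|H(x)|\leq K(|x|+|x|^2)$ for all
 $x\in\R^d$.
\end{assumption}

In particular, $H$ is locally Lipschitz continuous and $H(0)=0$. We fix a subgradient $\lambda$ of
$H$ at the origin, so that $H\geq\langle\lambda,\cdot\rangle$, and define the semigroup
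$P_\lambda(t)f:=(P(t)f)(\,\cdot+\lambda t)$.

\subsection{Existence of the semigroup}

Let $X:=L^2\cap W^{1,\infty}$, and let $C_0$ be the space of continuous functions vanishing at
infinity. A square integrable Lipschitz function belongs to $C_0$. Hence,
$C_c^2\subset X\subset C_0\cap M^\Phi$, and $X$ is dense in $M^\Phi$. For $f\in X$, we set
\[ \mu(f):=\max\{|H(x)|\colon |x|\leq\|\nabla f\|_\infty\}. \]

\begin{lemma} \label{lem:X}
 For every $f\in X$, there is a unique admissible function $u$ with $u(0)=f$, bounded gradient and
 source $H(\nabla u)$. The maps $S(t)f:=u(t)$ form a strongly continuous convex semigroup on $X$
 which satisfies inequality~\eqref{eq:modular}. Furthermore, for all $f,g\in X$ and $t\geq 0$,
 \begin{enumerate}
  \item $\|\nabla S(t)f\|_\infty\leq\|\nabla f\|_\infty$,
  \item $\|S(t)f-P(t)f\|_\infty\leq\mu(f)t$,
  \item $\|S(t)f-S(t)g\|_\infty\leq\|f-g\|_\infty$,
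  \item $P_\lambda(t)f\leq S(t)f$.
 \end{enumerate}
\end{lemma}
\begin{proof}
 First, we construct $u$. Let $r:=\|\nabla f\|_\infty$ and $G:=H\circ\pi$, where $\pi$ is the
 projection onto the closed ball with radius $r$ around the origin of $\R^d$. Then, $G(0)=0$,
 $|G|\leq\mu(f)$, and $G$ has a Lipschitz constant $\kappa>0$. For $F$ in the space
 $Y:=L^2(\R_+\times\R^d,e^{-2\kappa^2t}\,\d t\,\d x)$, let $w_F$ be the function with initial
 value $f$ and source $F$, and define $\Gamma F:=G(\nabla w_F)$. By the
 estimates~\eqref{eq:plancherel}, it holds $\Gamma 0\in Y$ and
 \[ \|\Gamma F_1-\Gamma F_2\|_Y^2
 	\leq\kappa^2\int_0^\infty e^{-2\kappa^2t}\int_0^t\|F_1(s)-F_2(s)\|_2^2\,\d s\,\d t
 	=\tfrac12\|F_1-F_2\|_Y^2. \]
 Hence, $\Gamma$ has a fixed point $F$, and $u:=w_F$ has the source $G(\nabla u)$. Since
 $|G|\leq\mu(f)$, equation~\eqref{eq:duhamel} gives (ii), and $u$ is admissible. For $y\in\R^d$,
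 the function $w(t):=u(t,\cdot+y)-u(t)$ has a source which is at most $\kappa|\nabla w|$, and
 $w(0)\leq r|y|$. Corollary~\ref{cor:energy}(i) yields $w\leq r|y|$. This proves (i), and
 therefore $u(t)\in X$ and $G(\nabla u)=H(\nabla u)$. Inequality~\eqref{eq:modular} is
 Corollary~\ref{cor:energy}(ii), and $u\in C(\R_+;M^\Phi)$ by Lemma~\ref{lem:heart}(ii).

 Second, let $v_1$ and $v_2$ be admissible with bounded gradients and with sources
 $F_1\leq H(\nabla v_1)$ and $F_2\geq H(\nabla v_2)$. As $H$ is locally Lipschitz continuous,
 $F_1-F_2$ is at most a constant multiple of $|\nabla(v_1-v_2)|$. By Corollary~\ref{cor:energy}(i),
 \begin{equation} \label{eq:comparison}
  v_1(t)-v_2(t)\leq\|(v_1(0)-v_2(0))^+\|_\infty \quad\mbox{for all } t\geq 0.
 \end{equation}
 This implies (iii) and uniqueness. The semigroup law follows from uniqueness, because
 $u(s+\cdot)$ is a solution with initial value $u(s)$. For $\theta\in[0,1]$, the function
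 $v_2:=\theta S(\cdot)f+(1-\theta)S(\cdot)g$ has a source which is at least $H(\nabla v_2)$, since
 $H$ is convex. Comparing it with $v_1:=S(\cdot)(\theta f+(1-\theta)g)$ shows that $S(t)$ is
 convex. Finally, $v_1:=P_\lambda(\cdot)f$ has the source
 $\langle\lambda,\nabla v_1\rangle\leq H(\nabla v_1)$, and comparing it with $v_2:=u$ gives (iv).
\end{proof}

From now on, $(S(t))_{t\geq 0}$ denotes the extension to $M^\Phi$ provided by
Lemma~\ref{lem:ext}, and $A$ its generator. We define
\[ \D:=\{f\in X\cap W^{2,2}\colon\Delta f\in L^\infty\}. \]

\begin{lemma} \label{lem:gen}
 For every $f\in X$, it holds
 \[ \lim_{t\downarrow 0}\frac{S(t)f-f}{t}=\frac12\Delta f+H(\nabla f) \]
 in the sense of distributions. For $f\in\D$, the convergence takes place in $M^\Phi$.
\end{lemma}
\begin{proof}
 With $u:=S(\cdot)f$, equation~\eqref{eq:duhamel} reads
 \[ \frac{S(t)f-f}{t}=\frac{P(t)f-f}{t}+\frac1t\int_0^tP(t-s)H(\nabla u(s))\,\d s. \]
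 By the estimates~\eqref{eq:plancherel}, we have $\|\nabla u(s)-P(s)\nabla f\|_2\to 0$ as
 $s\downarrow 0$. Hence, $\nabla u(s)\to\nabla f$ in $L^2_{\loc}$, and in $L^2$ if $f\in\D$. By
 Lemma~\ref{lem:X}(i), the convergence $H(\nabla u(s))\to H(\nabla f)$ holds in the same sense,
 with the uniform bound $\mu(f)$. The first claim follows, since $P(t-s)$ is symmetric and
 $P(t-s)\phi\to\phi$ in $L^1$ for every test function $\phi$. If $f\in\D$, the two terms on the
 right-hand side converge in $L^2$ and are bounded by $\frac12\|\Delta f\|_\infty$ and $\mu(f)$,
 respectively. It remains to apply Lemma~\ref{lem:heart}(ii).
\end{proof}

We have arrived at the main result.

\begin{theorem} \label{thm:main}
 The family $(S(t))_{t\geq 0}$ is a strongly continuous, convex, locally uniformly Lipschitz
 continuous semigroup on $M^\Phi$, and
 \begin{equation} \label{eq:gen}
  \lim_{t\downarrow 0}\left\|\frac{S(t)f-f}{t}-\frac12\Delta f-H(\nabla f)\right\|_\Phi=0
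  \quad\mbox{for all } f\in C_c^2.
 \end{equation}
 For every $f\in D(A)$, the orbit $u:=S(\cdot)f$ is the unique solution in the class
 $C^1(\R_+;M^\Phi)\cap C(\R_+;D(A))$ of the problem $\partial_t u=Au$, $u(0)=f$.
\end{theorem}
\begin{proof}
 The first assertion follows from Lemma~\ref{lem:X} and Lemma~\ref{lem:ext}, equation~\eqref{eq:gen}
 from Lemma~\ref{lem:gen} and $C_c^2\subset\D$, and the last assertion from Theorem~\ref{thm:ACP}.
\end{proof}

\subsection{The symmetric Lipschitz set and regularity}

The following notion is the one from~\cite[Definition~4.6]{BK22}.

\begin{definition}
 A function $f\in C_0\cap M^\Phi$ belongs to the Lipschitz set $\L^S$ if
 $\sup_{t\in(0,T]}\|S(t)f-f\|_\infty/t<\infty$ for all $T>0$. It belongs to the symmetric
 Lipschitz set $\L^S_{\sym}$ if both $f$ and $-f$ lie in $\L^S$.
\end{definition}

\begin{lemma} \label{lem:Lset}
 It holds $\L^S_{\sym}=\{f\in X\colon\Delta f\in L^\infty\}$, and this set is invariant under the
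 semigroup. For $f\in\L^S_{\sym}$, $s,t\geq 0$ and $\gamma(f):=\frac12\|\Delta f\|_\infty+\mu(f)$,
 \[ \|S(s)f-S(t)f\|_\infty\leq\gamma(f)|s-t| \quad\mbox{and}\quad
 	\|\Delta S(t)f\|_\infty\leq\|\Delta f\|_\infty+4\mu(f). \]
\end{lemma}
\begin{proof}
 First, let $f\in X$ with $\Delta f\in L^\infty$. Lemma~\ref{lem:X}(ii) and
 equation~\eqref{eq:favard} give $\|S(h)(\pm f)\mp f\|_\infty\leq\gamma(f)h$ for all $h\geq 0$.
 Thus, $f\in\L^S_{\sym}$, and the first estimate follows from the semigroup law and
 Lemma~\ref{lem:X}(iii). The function $g:=S(t)f\in X$ satisfies $\mu(g)\leq\mu(f)$, so that
 \[ \|P(h)g-g\|_\infty\leq\|S(h)g-g\|_\infty+\mu(g)h\leq\big(\gamma(f)+\mu(f)\big)h. \]
 By equation~\eqref{eq:favard}, this proves the second estimate, and hence the invariance.

 Second, let $f\in\L^S_{\sym}$. Lemma~\ref{lem:X}(iv) extends to $M^\Phi$ by density and
 Lemma~\ref{lem:heart}(i). Hence, there is $c\geq 0$ with
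 $P_\lambda(t)(\pm f)\leq S(t)(\pm f)\leq\pm f+ct$ for $t\leq 1$. This means
 $\|P_\lambda(t)f-f\|_\infty\leq ct$, and inequality~\eqref{eq:smooth} yields
 \[ \|\nabla P_\lambda(2t)f-\nabla P_\lambda(t)f\|_\infty
 	=\|\nabla P_\lambda(t)(P_\lambda(t)f-f)\|_\infty\leq c\sqrt t. \]
 Summing over $t=2^{-1},\ldots,2^{-n}$, we obtain
 $\|\nabla P_\lambda(2^{-n})f\|_\infty\leq\|f\|_\infty+3c$ for all $n\in\N$. Therefore, $f$ is
 Lipschitz continuous, i.e., $f\in X$. Now, Lemma~\ref{lem:X}(ii) and equation~\eqref{eq:favard}
 imply $\Delta f\in L^\infty$.
\end{proof}

\begin{theorem} \label{thm:reg}
 Let $f\in D(A)\cap\L^S_{\sym}$ and $u:=S(\cdot)f$. For every $t\geq 0$, it holds
 $u(t)\in W^{1,\infty}\cap C_0\cap M^\Phi$, $\Delta u(t)\in L^\infty$ and
 \begin{gather}
  \partial_t u(t)=Au(t)=\tfrac12\Delta u(t)+H(\nabla u(t)), \label{eq:PDE} \\
  \|\partial_t u(t)\|_\infty+\|\Delta u(t)\|_\infty+\|\nabla u(t)\|_\infty
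  \leq\tfrac32\|\Delta f\|_\infty+\|\nabla f\|_\infty+5\mu(f). \label{eq:bound}
 \end{gather}
 Moreover, $D(A)\cap\L^S_{\sym}=\D$, and this set is invariant under the semigroup.
\end{theorem}
\begin{proof}
 First, Theorem~\ref{thm:main} and Lemma~\ref{lem:Lset} show $u(t)\in D(A)\cap\L^S_{\sym}$ and
 $\partial_t u=Au$. Since convergence in $M^\Phi$ implies convergence of distributions,
 equation~\eqref{eq:PDE} is Lemma~\ref{lem:gen} applied to $u(t)$. The difference quotients of $u$
 are bounded by $\gamma(f)$, and so is their limit $\partial_t u(t)$. Adding the bounds for
 $\Delta u(t)$ and $\nabla u(t)$ from Lemma~\ref{lem:Lset} and Lemma~\ref{lem:X}(i) gives
 inequality~\eqref{eq:bound}.

 Second, Lemma~\ref{lem:gen} and Lemma~\ref{lem:Lset} imply $\D\subset D(A)\cap\L^S_{\sym}$. For
 the converse, let $f$ and $u$ be as above. It holds $|H(\nabla u)|\leq\kappa|\nabla u|$ with
 $\kappa:=K(1+\|\nabla f\|_\infty)$. For $t>0$, we have $\nabla u(t)\in L^2$, so
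 equation~\eqref{eq:PDE} yields $u(t)\in W^{2,2}$ and
 \[ \|\Delta u(t)\|_2\leq 2\|Au(t)\|_2+2\kappa\|u(t)\|_2^{1/2}\|\Delta u(t)\|_2^{1/2}. \]
 Thus, $\|\Delta u(t)\|_2$ stays bounded as $t\downarrow 0$. Since $u(t)\to f$ in $L^2$, we
 conclude $f\in W^{2,2}$, and therefore $f\in\D$.
\end{proof}

The last result is not needed for the preceding theorems. It shows that our semigroup is the one
constructed in~\cite{BK22}.

\begin{corollary}
 There is only one strongly continuous, convex, locally uniformly Lipschitz continuous semigroup
 on $M^\Phi$ which satisfies equation~\eqref{eq:gen}.
\end{corollary}
\begin{proof}
 Let $(\tilde S(t))_{t\geq 0}$ be such a semigroup with generator $\tilde A$, and let $f\in\D$.
 Cutting off and mollifying gives $f_n\in C_c^\infty$ with $f_n\to f$ in $W^{2,2}$ such that $f_n$,
 $\nabla f_n$ and $\Delta f_n$ are uniformly bounded. By Lemma~\ref{lem:heart}(ii), $f_n\to f$ and
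 $\tilde Af_n\to Af$ in $M^\Phi$. Hence, Theorem~\ref{thm:ACP}(iii) shows that $\tilde A$ extends
 $A|_\D$. As $S(\cdot)f$ stays in $\D$, Theorem~\ref{thm:ACP}(ii) yields $S(t)f=\tilde S(t)f$. The
 claim follows, since $\D$ is dense.
\end{proof}

As in~\cite{BK22}, local Sobolev regularity is a matter of linear elliptic theory. If $g$ and
$\Delta g$ are bounded, then $g$ is Lipschitz continuous by the dyadic argument in
Lemma~\ref{lem:Lset} with $P$ in place of $P_\lambda$. Moreover, the interior Calder\'on-Zygmund
estimate, see~\cite[Chapter~9]{GT01}, states that
$\|g\|_{W^{2,p}(U)}\leq c_{p,U}(\|g\|_\infty+\|\Delta g\|_\infty)$ for all $p\in[1,\infty)$ and all
balls $U\subset\R^d$. Hence, $\L^S_{\sym}$ consists of those $g\in C_0\cap M^\Phi$ with
$\Delta g\in L^\infty$ which belong to $W^{2,p}_{\loc}$ for all finite $p$. By
inequality~\eqref{eq:bound} and $\|u(t)\|_\infty\leq\|f\|_\infty$, the solution in
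Theorem~\ref{thm:reg} is bounded in $W^{2,p}(U)$ uniformly in $t\geq 0$.

\end{document}
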